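\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title{Anticanonical divisors and deformations of twistor spaces on $n\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Singer's conjecture predicts that $H^2(Z,\Theta_Z)=0$ for the twistor space $Z$ of any compact self-dual manifold of positive type. We prove this when $Z$ is simply connected and its anticanonical bundle is effective or big. In particular every Moishezon twistor space is unobstructed. The main step is an integral formula on an arbitrary divisor. It shows that, as soon as $Z$ contains a divisor, the Paneitz operator of the base is non-negative with only constants in its kernel, and $Z$ satisfies the $\partial\ol\partial$-lemma.
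\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Deformations of a self-dual conformal structure on a compact 4-manifold are obstructed by the group $H^2(Z,\Theta_Z)$ of its twistor space $Z$. The same group obstructs the connected sum construction of Donaldson and Friedman \cite{DF}. A conjecture attributed to Singer states that it vanishes whenever the structure is of positive type, that is, represented by a metric of positive scalar curvature (see \cite[Conjecture 1.3]{GG}). A simply connected self-dual manifold of positive type is homeomorphic to $n\CP^2$ for some $n\ge0$, and this is the case we consider.

Two kinds of results are known. On the analytic side, Gover and Gursky \cite{GG} proved the conjecture when $2\chi-3\tau\ge -Y^2/24\pi^2$, where $Y$ is the Yamabe constant. On $n\CP^2$ we have $2\chi-3\tau=4-n$, so this covers $n\le4$, while for larger $n$ it requires $Y$ to be large. On the twistor side, the vanishing has been derived from a member of the fundamental system $|F|$, where $F=K^{-1/2}$. This was done by Campana \cite{C2} for Moishezon twistor spaces with a smooth member, by LeBrun \cite{LB} for reducible members, and by Fujiki \cite{Fu} for irreducible ones. But $\chi(F)=10-2n$, so a member need not exist when $n\ge5$. Even for Moishezon twistor spaces its existence is an open question \cite{H2}.

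In his classification of Moishezon twistor spaces on $4\CP^2$, Honda \cite{H1} met a similar shortage of fundamental divisors, and overcame it by passing to the anticanonical system. He studied that system by restricting to real divisors, and he used the real structure to show that, in a birational case, the anticanonical map contracts no divisor of $Z$. In this paper we also use the anticanonical system, to study the obstruction space.

\begin{theorem}\label{thm:A}
Let $Z$ be a twistor space of positive type on $n\CP^2$. Suppose that
\begin{enumerate}
\item[(a)] the anticanonical system of $Z$ is non-empty, or
\item[(b)] $Z$ is Moishezon.
\end{enumerate}
Then $H^2(Z,\Theta_Z)=0$.
\end{theorem}

The divisor in (a) may have arbitrary singularities. A Moishezon twistor space is automatically of positive type and over $n\CP^2$ \cite{P1,C1}, so (b) applies to all of them.

The proof of (a) rests on a theorem about divisors of any degree. By Eastwood and Singer \cite{ES}, the group $H^1(Z,\Omega^1)$ is governed by the kernel of the Paneitz operator $P$ of the base. Gursky \cite{Gu} showed that $P$ is non-negative with only constants in its kernel if the type is positive and the total $Q$-curvature is non-negative. On $n\CP^2$ the last condition again means $n\le4$.

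\begin{theorem}\label{thm:B}
Let $Z$ be a twistor space of positive type on $n\CP^2$ which contains a divisor. Then $P\ge0$ and $\ker P$ consists of the constants. Moreover $h^{p,q}(Z)=0$ for $p\ne q$, the Fr\"olicher spectral sequence of $Z$ degenerates at $E_1$, and $Z$ satisfies the $\partial\ol\partial$-lemma.
\end{theorem}

This applies in particular to all twistor spaces of positive type on $n\CP^2$ with positive algebraic dimension.

We stress that we do not prove Singer's conjecture in full. Twistor spaces that are not small deformations of those in Theorem \ref{thm:A} are beyond our method. Nor do we construct new twistor spaces.

In Section \ref{s:div} we regard a divisor as a multi-valued complex structure on the base. This point of view was used by Gauduchon \cite{Ga} to study the sign of the scalar curvature. On a scalar-flat K\"ahler surface $P$ is a multiple of the Lichnerowicz operator, which underlies the deformation theory of LeBrun and Singer \cite{LS}. In Section \ref{s:P} we show that a form of this identity survives the branching and the singularities of an arbitrary divisor, and we prove Theorem \ref{thm:B}. In Section \ref{s:van} we prove Theorem \ref{thm:A} and compute the dimensions of some deformation spaces.

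\medskip\noindent{\bf Notations.}
Throughout, $(M,[g])$ is a self-dual manifold of positive type homeomorphic to $n\CP^2$, and $\pi:Z\to M$ is its twistor space. A point of $Z$ is an orthogonal complex structure on a tangent space of $M$ whose K\"ahler form is anti-self-dual. These forms give a smooth horizontal $(1,1)$-form $\omega_h$ on $Z$. A bar denotes the image under the real structure. The degree of a divisor is its intersection number with a twistor line. We write $\Omega^1$ for $\Omega^1_Z$, and $\Omega^1|_D$ for $\Omega^1\otimes\OO_D$. Vectors and 1-forms on $M$ are identified by $g$, the scalar curvature is $R$, and $\Delta=\Div\,{\rm grad}$.

\section{Divisors on the twistor spaces}\label{s:div}
\subsection{The fundamental system}
We recall some standard facts \cite{Hi1,Hi2,P2}. We have $H^q(\OO_Z)=0$ for $q>0$, and ${\rm Pic}\,Z=H^2(Z,\ZZ)$ is torsion free. Further $H^2(Z,\CC)=\CC F\oplus H^2(M,\CC)$, and for $\alpha,\alpha'\in H^2(M,\CC)$,
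\begin{equation}\label{cup}
F^3=8-2n,\qquad F^2\alpha=0,\qquad F\alpha\alpha'=-2\langle\alpha,\alpha'\rangle,
\end{equation}
where $\langle\,,\rangle$ is the positive definite intersection form of $M$. Hence $F^2D=(4-n)\deg D$ for any divisor $D$. On ${\rm Pic}\,Z$ the real structure fixes $F$ and changes the sign of the classes from $M$, so that
\begin{equation}\label{real}
D+\ol D\sim(\deg D)\,F.
\end{equation}
A non-zero effective divisor has positive degree, and a real divisor has even degree. Hitchin's vanishing theorem gives $h^0(F)\ge10-2n$.

A real member $S\in|F|$ is reduced and has one of two forms \cite{PP,P2}. Either it is smooth and irreducible, and the twistor lines on it form a circle and have self-intersection $0$. Or it is the union of two smooth divisors of degree one, which meet along the only twistor line on $S$; this line has self-intersection $1$ in each component.

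\begin{lemma}\label{lem:empty}
If $|F|=\emptyset$, then $n\ge5$, every non-zero real effective divisor has degree at least $4$, and every real member of $|2F|$ is reduced.
\end{lemma}
\begin{proof}
The first assertion follows from $h^0(F)\ge10-2n$. By \eqref{real} a real divisor of degree two belongs to $|F|$, which gives the second. A non-reduced real divisor contains twice a non-zero real effective divisor, so it has degree at least $8$.
\end{proof}

\subsection{Sheets of a divisor}
Let $D$ be a reduced divisor. We write $D^\circ$ for the set of smooth points at which $D$ is transversal to the twistor line. Its complement has measure zero in $D$, since it is real analytic and every component of $D$ has positive degree. Almost every twistor line meets $D$ in exactly $\deg D$ points, all on $D^\circ$.

Near a point of $D^\circ$, the divisor is the graph of an integrable orthogonal complex structure $J$ on an open subset of $M$. We call $J$ a {\em sheet} of $D$. Its K\"ahler form $\omega$ is the restriction of $\omega_h$. Define a 1-form $\gamma$ by $d\omega=-2\gamma\wedge\omega$, and put
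\begin{equation}\label{weyl}
\nabla^J_vw=\nabla_vw+\gamma(v)w+\Lambda_vw,\qquad \Lambda_vw=\gamma(w)v-g(v,w)\gamma,
\end{equation}
where $\nabla$ is the Levi-Civita connection. This is the unique torsion-free connection preserving $[g]$ and $J$. Since $d\omega$ is the restriction of $d\omega_h$, the value of $\gamma$ at a point depends only on the tangent plane of $D$ there. It stays bounded as long as the tangent planes stay in a compact set of planes transversal to the twistor lines.

The following is known \cite{Bo,Ga}; we recall the reason.

\begin{lemma}\label{lem:sheet}
On every sheet the following hold.
\begin{enumerate}
\item[(i)] $\Div\gamma+|\gamma|^2=R/6$.
\item[(ii)] $d\gamma$ is self-dual.
\item[(iii)] Identify the normal bundle of the sheet with the vertical tangent bundle $V$ of $\pi$, and give it the round metric of the twistor lines. Then its Chern curvature is a primitive $(1,1)$-form.
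\end{enumerate}
\end{lemma}
\begin{proof}
Consider the curvature of $\nabla^J$ on the bundle of anti-self-dual skew endomorphisms. Its anti-self-dual part is an endomorphism of $\Lambda^-$. This is the sum of $W^-=0$, the scalar $(R-6\Div\gamma-6|\gamma|^2)/12$, and a skew endomorphism given by the anti-self-dual part of $d\gamma$. As $J$ is parallel, the sum has rank at most one. A scalar plus a skew endomorphism of $\RR^3$ has rank at most one only if both vanish. This gives (i) and (ii), and shows that the curvature is self-dual, hence a primitive $(1,1)$-form.

The complex structure of $Z$ can be defined by any torsion-free conformal connection \cite{Ga}. If we use $\nabla^J$, the sheet is horizontal, and the holomorphic structure of its normal bundle $V=J^\perp$ is the $(0,1)$-part of $\nabla^J$. So $\nabla^J$ is the Chern connection of $V$, and (iii) follows.
\end{proof}

\section{The Paneitz operator}\label{s:P}
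\subsection{An integral formula}
The Paneitz operator is the self-adjoint operator with
\[
\int_MuPu\,dv=\int_M\Big((\Delta u)^2-2\Ric(du,du)+\tfrac23R|du|^2\Big)dv .
\]
For a real function $u$, put $X=du$ and $A=\nabla du$. By Bochner's formula,
\begin{equation}\label{pan}
\int_MuPu\,dv=\int_Mp(u)\,dv,\qquad p(u):=2|A|^2-(\Delta u)^2+\tfrac23R|X|^2 .
\end{equation}
On a sheet $J$ we have the symmetric tensor
\begin{equation}\label{hess}
H:=\nabla^Jdu=A-\gamma\otimes X-X\otimes\gamma+a\,g,\qquad a:=\gamma(X).
\end{equation}
It does not depend on the choice of $g$ in $[g]$. We write $H=H^++H^-$ for its $J$-invariant and $J$-anti-invariant parts.

\begin{proposition}\label{prop:int}
For any reduced divisor $D$ and any real function $u$ on $M$,
\[
\deg D\int_MuPu\,dv=2\int_{D^\circ}|H^-|^2\,dv .
\]
\end{proposition}
\begin{proof}
From \eqref{hess} we have $\tr H=\Delta u+2a$ and
\[
|H|^2=|A|^2-4A(\gamma,X)+2a\Delta u+2|\gamma|^2|X|^2+2a^2 .
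\]
Since $2A(\gamma,X)=\Div(|X|^2\gamma)-|X|^2\Div\gamma$, Lemma \ref{lem:sheet} (i) gives
\begin{align*}
2|H|^2-(\tr H)^2&=2|A|^2-(\Delta u)^2-8A(\gamma,X)+4|\gamma|^2|X|^2\\
&=p(u)-4\Div(|X|^2\gamma).
\end{align*}
Let $\lambda_1,\lambda_1,\lambda_2,\lambda_2$ be the eigenvalues of $H^+$, and put $d^cu=-du\circ J$. As $\nabla^J$ is torsion free and preserves $J$, we have $dd^cu(v,Jv)=2H^+(v,v)$. Hence, with the complex orientation,
\[
(dd^cu)^2=8\lambda_1\lambda_2\,dv=-\big(2|H^+|^2-(\tr H)^2\big)dv .
\]
Also $*\gamma$ is a constant multiple of $J\gamma\wedge\omega$, and hence of $d^c\omega$. So there is a universal constant $c$ such that, on every sheet,
\begin{equation}\label{ptwise}
2|H^-|^2dv=p(u)\,dv+d\big(d^cu\wedge dd^cu+c\,|X|^2d^c\omega\big).
\end{equation}
The 3-form in parentheses is the restriction of the form $d^cu\wedge dd^cu+c|X|^2d^c\omega_h$, where $u$ and $|X|^2$ are pulled back by $\pi$ and $d^c$ is taken on $Z$. This form is smooth on the whole of $Z$. By Stokes' theorem for the closed current $D$, its differential has integral zero over $D$, whatever the singularities and the branching of $D$. The integral of $p(u)\,dv$ over $D^\circ$ is $\deg D$ times its integral over $M$. Thus the assertion follows from \eqref{pan}.
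\end{proof}

\subsection{The kernel}
By Proposition \ref{prop:int}, if $Z$ contains a divisor then $P\ge0$, and a real function $u\in\ker P$ satisfies $H^-=0$ on every sheet of every divisor. We show that this forces $u$ to be constant.

We use two facts about conformal Killing fields. First, the conformal structure is real analytic and $M$ is simply connected, so every germ of a conformal Killing field extends to $M$ \cite{Am}. Second, if $n\ge1$, the conformal group is compact and preserves a metric in $[g]$, by the theorem of Lelong-Ferrand and Obata.

\begin{lemma}\label{lem:ker1}
If $|F|\ne\emptyset$, every $u\in\ker P$ is constant.
\end{lemma}
\begin{proof}
If $n=0$, then $M$ is the round sphere by Kuiper's theorem, and the assertion is classical. Let $n\ge1$, let $u$ be real, and take a real $S\in|F|$. By Pontecorvo \cite{Po}, $S$ corresponds to a smooth anti-self-dual form $\Omega$ on $M$ with the following properties. Its zero set $\Gamma$ parametrizes the twistor lines on $S$, so it is a circle or a point. On $M\setminus\Gamma$ the sheets of $S$ are $\pm J$, where $J$ is proportional to $\Omega$, and the metric $|\Omega|^{-2}g$ is K\"ahler for $J$.

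The Levi-Civita connection of this K\"ahler metric is $\nabla^J$. So $H^-=0$ means that the Hamiltonian vector field of $u$ is a Killing field for it. Up to a constant factor this field is $|\Omega|\,\Omega(X)$. As $M\setminus\Gamma$ is connected, it is the restriction of a conformal Killing field on $M$. The formula shows that this field vanishes to second order at a point of $\Gamma$. Being a Killing field for some metric on $M$, it vanishes identically. Hence $X=0$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that on an open set there are two sheets $J,J'$ with $J'\ne\pm J$ at every point. Suppose also that there is a real function $u$ with $du\ne0$ such that $H^-=0$ for both sheets. Then $n\le2$.
\end{lemma}
\begin{proof}
We work on a small ball and replace $g$ by $|du|^2g$. Then $|X|=1$ and $A(X,\cdot)=0$. By \eqref{hess}, $H(X,\cdot)=-\gamma$. Put $Y=JX$. Since $H$ is $J$-invariant, $\gamma(Y)=0$, so $\gamma=aX+\zeta$ with $\zeta\perp X,Y$. Further $H(Y,\cdot)=-J\gamma$, and $H$ is a multiple of $g$ on the complex line orthogonal to $X$ and $Y$. On $X^\perp$ we have $A=H-ag$. Writing $Y\odot T=Y\otimes T+T\otimes Y$, we get for some function $b$
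\begin{equation}\label{shape}
A=bg+Y\odot T\ \text{ on }X^\perp,\qquad T=-\big(a+\tfrac b2\big)Y-J\zeta .
\end{equation}
We use primes for the same objects formed with $J'$. Then $Y'\ne\pm Y$, and
\[
Y\odot T-Y'\odot T'=(b'-b)g\quad\text{on }X^\perp .
\]
Restrict this to the plane orthogonal to $X$ and $Y$. A symmetric product of two vectors is never definite on a plane, so $b'=b$ and $T'=\kappa Y$ for some function $\kappa$. It follows that $T=\kappa Y'$.

Write $J'=\cos\psi\,J+\sin\psi\,I$, where $0<\psi<\pi$ and $I$ is an anti-self-dual complex structure anticommuting with $J$. Put $K=JI$, so that $[J,J']=2\sin\psi\,K$. Comparing \eqref{shape} with $T=\kappa Y'$, and doing the same for $J'$, we obtain
\begin{equation}\label{gam}
\gamma=aX+\kappa\sin\psi\,KX,\quad \gamma'=aX-\kappa\sin\psi\,KX,\quad b=-2a-2\kappa\cos\psi .
\end{equation}
So $d(\gamma+\gamma')=2\,da\wedge du$. This form is decomposable, and it is self-dual by Lemma \ref{lem:sheet} (ii). Hence it vanishes, and $a$ is a function of $u$.

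Next, \eqref{weyl} gives $\nabla_vJ=-[\Lambda_v,J]$, and similarly for $J'$. Since $\cos\psi=-\frac14\tr(JJ')$, we find
\[
v(\cos\psi)=\tfrac14\tr\big((\Lambda_v-\Lambda'_v)[J,J']\big)=-\tfrac12\,g\big([J,J'](\gamma-\gamma'),v\big).
\]
By \eqref{gam} this means $d\cos\psi=2\kappa\sin^2\psi\,du$. Therefore $\psi$ is a function of $u$, and then so are $\kappa$ and $b$.

In the orthonormal frame $(X,JX,IX,KX)$, the components of $\nabla X=A$, $\nabla J$ and $\nabla J'$ are functions of $a,b,\kappa,\psi$. Hence all structure functions of this frame are functions of $u$, and $du$ belongs to the dual coframe. On a smaller ball this coframe is regular of rank at most one. By Cartan's theorem on coframes \cite[Ch.~14]{Ol}, its infinitesimal symmetries span a subspace of dimension at least $3$ in the tangent space at a point. They are conformal Killing fields, and they extend to $M$.

Thus, if $n\ge1$, a compact connected group acts on $M$ with an orbit of dimension at least $3$. If the action is transitive, then $M$ is $\CP^2$. Otherwise $M$ is a union of two disc bundles over orbits, glued along a 3-dimensional orbit. A compact connected homogeneous space of dimension at most $3$ has Euler characteristic at most $2$. So $n+2=\chi(M)\le4$.
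\end{proof}

\subsection{The Hodge numbers}
\begin{proof}[Proof of Theorem \ref{thm:B}]
We know $P\ge0$, and by Lemma \ref{lem:ker1} we may suppose $|F|=\emptyset$ when determining the kernel. By Lemma \ref{lem:empty} we then have $n\ge5$, and $Z$ contains a real reduced divisor of degree at least $4$. Over a dense open subset of $M$ this divisor has two sheets with $J'\ne\pm J$. By Lemma \ref{lem:two}, every $u\in\ker P$ is constant.

Eastwood and Singer \cite{ES} give an exact sequence
\[
0\lra H^2_+(M,\CC)\lra H^1(Z,\Omega^1)\lra\ker P ,
\]
where $H^2_+$ is the space of self-dual harmonic forms. So $h^{1,1}\le n+1$. We have $h^{0,q}=0$ for $q>0$. We also have $h^{p,0}=0$ for $p>0$, since $\Omega^1$ restricts to $\OO(-2)\oplus\OO(-1)^{\oplus2}$ on a twistor line. By Serre duality $h^{1,3}=h^{2,0}=0$, and the Riemann--Roch formula gives
\[
h^{1,2}-h^{1,1}=\chi(\Omega^1)=\chi(\OO_Z)-\tfrac12c_3(Z)=1-(n+2).
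\]
Hence $h^{1,1}=n+1$ and $h^{1,2}=0$. With Serre duality, $h^{p,q}=0$ for all $p\ne q$. So the spectral sequence degenerates at $E_1$, the odd cohomology vanishes, and each $H^{2p}(Z,\CC)$ is pure of type $(p,p)$. This implies the $\partial\ol\partial$-lemma \cite[5.21]{DGMS}.
\end{proof}

In particular, if $Z$ contains a divisor, then $H^1(Z,\Omega^1)$ is spanned by Chern classes of line bundles, and
\begin{equation}\label{H11}
H^1(Z,\Omega^1)=\CC F\oplus H^2(M,\CC).
\end{equation}

\section{Vanishing of the obstruction space}\label{s:van}
By Serre duality, Theorem \ref{thm:A} is equivalent to
\begin{equation}\label{goal}
H^1(Z,\Omega^1(-2F))=0 .
\end{equation}

\subsection{The case $|F|\ne\emptyset$}\label{ss:F}
This case is known, but the proof is now short. Take a real $S\in|F|$, defined by a section $s$. Each component of $S$ is smooth and contains a twistor line $L$ with $L^2\ge0$. For $j\ge0$ the bundle $\Omega^1(-jF)|_L$ is negative, so a section of $\Omega^1(-jF)|_S$ vanishes to infinite order along $L$, and is zero. Hence multiplication by $s$ gives injections
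\[
H^1(\Omega^1(-2F))\hookrightarrow H^1(\Omega^1(-F))\hookrightarrow H^1(\Omega^1).
\]
A class $cF+\alpha$ in the image of the second map is represented by a form which vanishes at every point of $S$. Integrating over $L$ gives $c=0$. Integrating its product with the complex conjugate of $\alpha$ over $S$ gives $\alpha=0$, by \eqref{cup}. This proves \eqref{goal}.

\subsection{One-forms along an anticanonical divisor}\label{ss:K}
Now suppose $|F|=\emptyset$ and $|2F|\ne\emptyset$, and take a real $D\in|2F|$. By Lemma \ref{lem:empty}, $n\ge5$ and $D$ is reduced. Multiplication by a defining section of $D$ gives an exact sequence
\begin{equation}\label{les}
H^0(D,\Omega^1|_D)\lra H^1(\Omega^1(-2F))\lra H^1(\Omega^1).
\end{equation}
A class $x$ in the image of the second map satisfies $\int_Dx\wedge y=0$ for every closed $(1,1)$-form $y$. By \eqref{H11} this means $Fxy=0$ for all $y\in H^2(Z,\CC)$. Since $n\ne4$, this bilinear form is non-degenerate by \eqref{cup}. So the second map in \eqref{les} is zero. The next two lemmas show that the first group vanishes, which completes the proof of Theorem \ref{thm:A} (a).

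\begin{lemma}\label{lem:conormal}
Any $\theta\in H^0(D,\Omega^1|_D)$ vanishes on the tangent planes of the smooth part of $D$.
\end{lemma}
\begin{proof}
From $H^1(\OO_Z)=H^2(K_Z)=0$ we get $H^1(\OO_D)=0$. By the maximum principle, a global section of $\OO_D/\RR$ has locally constant imaginary part, so it comes from $H^0(\OO_D)$. Hence $H^1(D,\RR)$ injects into $H^1(\OO_D)$, and $H^1(D,\CC)=0$.

Let $\mu:W\to Z$ be a composition of blowups along smooth centers such that $E=\mu^{-1}(D)$, with its reduced structure, has simple normal crossings. The fibers of $\mu$ are connected and have $H^1=0$, so $H^1(E,\CC)=0$.

On each component of $E$, the pullback of $\theta$ is a holomorphic 1-form on a compact surface, and is therefore closed. Near a point of $E$, take the primitives on the branches which vanish at that point. They agree on the intersections of the branches. Thus $\mu^*\theta$ has continuous local primitives on $E$, unique up to constants. As $H^1(E,\CC)=0$, it has a global primitive. This is holomorphic on each component, and hence constant.
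\end{proof}

If $D$ is normal, then $\theta$ is a section of $K_Z|_D$ and Hitchin's vanishing theorem applies. For non-normal $D$ we use a maximum principle.

\begin{lemma}
We have $H^0(D,\Omega^1|_D)=0$.
\end{lemma}
\begin{proof}
Let $\theta$ be a section, and let $h$ be the square of the norm of $\theta|_V$ for the round metric. This function is continuous on $D$, and real analytic on the smooth part $D_{\rm reg}$. By Lemma \ref{lem:conormal}, on $D^\circ$ the section $\theta$ is a holomorphic section of the conormal bundle, of squared norm $h$. It therefore suffices to show $h=0$. For a function $f$ on a sheet, put
\[
\Delta^Jf:=\tr\nabla^Jdf=\Delta f+2g(\gamma,df).
\]
This is the trace of $dd^cf$. By Lemma \ref{lem:sheet} (iii), we have $\Delta^Jh\ge0$ on $D^\circ$.

Suppose $m:=\max h>0$, and put $G=\{h\ge m/2\}$. At a point of $G\cap D_{\rm reg}$ the tangent plane is $\ker\theta$, and since $G$ is compact these planes are uniformly transversal to $V$. So $G\cap D_{\rm reg}\subset D^\circ$, and there $|\gamma|\le C$ and the metric $g$ is comparable to a Hermitian metric of $Z$. Take a quasi-plurisubharmonic function $\rho\le0$ on $Z$ which equals $-\infty$ on the singular set of $D$ and is smooth elsewhere. Then $\Delta^J\rho\ge-C'$ on $G\cap D_{\rm reg}$.

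We claim that the compact set $\Sigma=\pi(\{h=m\})$ is the whole of $M$. If not, there is a closed coordinate ball $B$ which meets $\Sigma$ in just one point $x_0$, lying on $\partial B$. Let $y$ and $r$ be its center and radius, and put
\[
\phi(x)=e^{-t|x-y|^2}-e^{-tr^2}.
\]
On a small closed ball $B'$ around $x_0$, and for large $t$, we have $\Delta\phi-2C|d\phi|\ge c_0>0$. Moreover $\phi(x_0)=0$, and $\phi<0$ outside $B$. Fix $\delta>0$ so small that $\delta|\phi|<m/4$ on $B'$, and that $h+\delta\phi<m$ on the part of $D$ over $\partial B'$.

For $\epsilon>0$, let $p_\epsilon$ be a maximum point of $h+\delta\phi+\epsilon\rho$ on $D\cap\pi^{-1}(B')$. It is a smooth point of $D$. Since $D_{\rm reg}$ is dense and $h=m$ at some point over $x_0$, the lower limit of the maximum values as $\epsilon\to0$ is at least $m$. So for small $\epsilon$ the point $p_\epsilon$ lies in $G$ and over the interior of $B'$. At this point
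\[
0\ge\Delta^J(h+\delta\phi+\epsilon\rho)\ge\delta c_0-\epsilon C',
\]
which is false for small $\epsilon$. This proves the claim.

It follows that $\{h=m\}$ has positive measure in $D$. By analyticity, $h=m$ on an irreducible component $D_1$. Then $\theta$ gives a continuous trivialization of $V$ over $D_1$. Since $V$ is topologically isomorphic to $F$, we get
\[
0=F^2D_1=(4-n)\deg D_1,
\]
which contradicts $n\ge5$.
\end{proof}

\subsection{The Moishezon case}
We use the following form of the Akizuki--Nakano theorem (\cite{AMPW}; see also \cite[\S6]{EV}). Let $W$ be a projective manifold, $E$ a simple normal crossing divisor on $W$, and $A$ an ample $\mathbb Q$-divisor whose fractional part is supported on $E$. Then
\begin{equation}\label{KAN}
H^q\big(W,\Omega^p_W(\log E)(-\lceil A\rceil)\big)=0\qquad\text{for }p+q<\dim W.
\end{equation}
Theorem \ref{thm:A} (b) is the case $k=2$ of the next proposition.

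\begin{proposition}
If $Z$ is Moishezon, then $H^1(Z,\Omega^1(-kF))=0$ for all $k\ge1$.
\end{proposition}
\begin{proof}
Take a modification $W_0\to Z$ with $W_0$ projective, and an effective ample divisor $A_0$ on $W_0$. The real structure gives a conjugate modification $\ol W_0\to Z$ with an ample divisor $\ol A_0$. Both modifications are isomorphisms over an open set $Z'$ whose complement is analytic of codimension at least two.

Consider the closure of $Z'$ in $W_0\times\ol W_0$. Blowing it up over $Z\setminus Z'$, we obtain a projective manifold $W$ and a modification $\mu:W\to Z$ such that $E=\mu^{-1}(Z\setminus Z')$ is a simple normal crossing divisor. Subtracting a suitable small $\mathbb Q$-divisor supported on $E$ from the pullback of $A_0+\ol A_0$ gives an ample $\mathbb Q$-divisor on $W$. By \eqref{real}, its image in $Z$ is linearly equivalent to a positive multiple of $F$. Hence $\mu^*F-N$ is ample for some $\mathbb Q$-divisor $N$ supported on $E$, and $N$ is effective by the negativity lemma.

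By \eqref{KAN}, the sheaf
\[
\mathscr G=\Omega^1_W(\log E)\big(-k\mu^*F+\lfloor kN\rfloor\big)
\]
has $H^1(W,\mathscr G)=0$. There is a natural map $\mu^*(\Omega^1(-kF))\to\mathscr G$, which is an isomorphism over $Z'$. So the restriction map
\[
H^1(Z,\Omega^1(-kF))\lra H^1(Z',\Omega^1(-kF))
\]
factors through $H^1(W,\mathscr G)$, and is zero. It is also injective, because $\Omega^1(-kF)$ is locally free and $Z\setminus Z'$ has codimension at least two.
\end{proof}

\subsection{Dimension of the deformation spaces}
We have $\chi(\Theta_Z)=15-7n$ \cite{Hi2} and $H^3(\Theta_Z)=0$. Together with \cite{DF}, Theorem \ref{thm:A} gives the following.

\begin{corollary}
If $Z$ is as in Theorem \ref{thm:A}, its Kuranishi space is smooth of dimension $7n-15+h^0(\Theta_Z)$. The connected sum of the bases of any two such twistor spaces admits a self-dual metric.
\end{corollary}

Finally, suppose that $D\in|2F|$ is smooth. It is connected by \eqref{cup} and Theorem \ref{thm:B}, since $H^1(K_Z)=H^2(\OO_Z)^*=0$. As $K_D$ is trivial and $H^1(\OO_D)=0$, it is a K3 surface. The next result says that $D$ locally determines the pair $(Z,D)$. It is the analogue of a theorem of Beauville \cite{Be} on Fano threefolds.

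\begin{proposition}
Let $n\ne4$, and let $D\in|2F|$ be smooth. Then we have $H^2(\Theta_Z(-\log D))=0$. Moreover $H^1(\Theta_Z(-\log D))$ maps isomorphically onto the $(19-n)$-dimensional subspace of $H^1(\Theta_D)$ along which the classes coming from $Z$ remain of type $(1,1)$.
\end{proposition}
\begin{proof}
We use the exact sequence
\[
0\lra\Theta_Z\otimes K_Z\lra\Theta_Z(-\log D)\lra\Theta_D\lra0 .
\]
By Theorem \ref{thm:B}, $H^1(\Theta_Z\otimes K_Z)=H^2(\Omega^1)^*=0$. The connecting map $H^1(\Theta_D)\to H^2(\Theta_Z\otimes K_Z)$ is dual to the restriction $H^1(Z,\Omega^1)\to H^1(D,\Omega^1_D)$. The latter is injective by \eqref{H11} and \eqref{cup}. The assertions follow, since $h^1(\Theta_D)=20$ and $H^2(\Theta_D)=0$.
\end{proof}

\end{document}
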